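\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\SU}{SU}
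\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title{Commutator Width for Groups of Continuous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every null-homotopic map from a compact metrizable space of dimension at most $d$ to $\SU(n)$ is a product of $1+\lceil (d-1)/(2n-2)\rceil$ commutators, and that this number is optimal for all $n$ and $d$. This determines the worst case of a factorization problem for unitaries in $M_n(C(X))$ studied by N. C. Phillips, whose lower bound was of order $d/n^2$. For the other compact, simply connected, simple groups we find the optimal number up to an error of one, and we prove that every continuous loop is a single commutator. The upper bounds come from the local connectivity of the fibers of the commutator map. The lower bounds come from unstable bundles on a Riemann surface.
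\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Let $K$ be a compact, simply connected, simple Lie group and $X$ be a non-empty compact metrizable space. The null-homotopic maps $X\to K$ form the identity component $C(X,K)_0$ of the group of continuous maps. Its commutator width $\cw(X,K)$ is the least $g$ such that every $f\in C(X,K)_0$ can be written as
\[ f=[x_1,y_1]\cdots[x_g,y_g]\]
with $x_i,y_i\in C(X,K)_0$. When $X$ is a point, the width is one by a theorem of M. Got\^o \cite{Got49}. The problem is to determine how it grows with the covering dimension of $X$.

For $K=\SU(n)$, this is a problem about the $C^*$-algebra $M_n(C(X))$. The group $C(X,\SU(n))_0$ is the commutator subgroup of the identity component of its unitary group. The determinant of a null-homotopic unitary has a null-homotopic $n$-th root, so the width does not change if $x_i$ and $y_i$ are allowed to take values in $\mathrm{U}(n)$. In this case we find the exact answer.

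\begin{thmx}[Theorem \ref{thm:unitary}]\label{A}
Let $n\geq 2$ and $d\geq 0$ be integers. If $\dim X\leq d$, then
\[\cw(X,\SU(n))\leq 1+\left\lceil\frac{d-1}{2n-2}\right\rceil,\]
and equality holds for some such $X$. Moreover, if $X$ contains a $d$-dimensional ball, then
\[\cw(X,\SU(n))\geq 1+\left\lceil\frac{d-3}{2n-2}\right\rceil.\]
\end{thmx}

Thus two commutators suffice for all spaces of dimension $d$ exactly when $d\leq 2n-1$. For an individual compact manifold or polyhedron, the theorem leaves at most two values for the width.

The closest earlier work that we know of is N. C. Phillips's \cite{Phi96}, which builds on his study of products of exponentials \cite{Phi94}. Commutators of unitaries are one of the classes of factors that he considers. He shows that their number is bounded by an absolute constant once $n$ is large enough in terms of $d$, and that on a $d$-dimensional manifold it is at least of order $d/n^2$. This leaves open the true rate of growth. By Theorem \ref{A}, it is $d/(2n-2)$ on every manifold. Finite products of commutators in more general $C^*$-algebras were studied by P. de la Harpe and G. Skandalis \cite{HS84}, K. Thomsen \cite{Tho93}, and P. W. Ng and L. Robert \cite{NR}.

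For the other simple groups, the role of $n-1$ is played by the least dimension $N$ of a flag variety $G/P$, where $G$ is the complexification of $K$ and $P$ is a proper parabolic subgroup. Its values are listed in Table \ref{table}. Let $\cw_d(K)$ be the supremum of $\cw(X,K)$ over all $X$ of dimension at most $d$.

\begin{thmx}[Theorem \ref{thm:upper} and Corollary \ref{cor:lower}]\label{B}
For every $K$ and every $d\geq 0$,
\[\left\lfloor\frac{d}{2N}\right\rfloor+1\leq \cw_d(K)\leq\left\lfloor\frac{d}{2N}\right\rfloor+2.\]
The upper bound also holds for the identity component of the gauge group of any principal $K$-bundle over a compact metrizable space of dimension at most $d$.
\end{thmx}

Outside type A, we do not decide between the two values in general. We do so in dimension one, where Got\^o's theorem remains true.

\begin{thmx}[Theorem \ref{thm:goto}]\label{C}
If $\dim X\leq 1$, every continuous map $X\to K$ is a single commutator. In particular, every element of the continuous loop group of $K$ is a commutator.
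\end{thmx}

Writing $f$ as a product of $g$ commutators means lifting it along the map $\mu:K^{2g}\to K$ given by the product of commutators. The fibers of $\mu$ are the representation varieties of a once-punctured surface of genus $g$, and their topology varies from point to point. A. D'Andrea and A. Maffei \cite{DM16} proved that $\mu$ is open at the identity. Our main tool, Theorem \ref{thm:regular}, refines openness: the fibers of $\mu$ are locally connected, uniformly in the fiber, up to a degree close to $2(g-1)N$. E. Michael's selection theorem \cite{Mic56} turns this into the existence of lifts.

In the first part, we recall Michael's theorem and prove the connectivity estimate for the moment map of a unitary representation. In the second part, we transfer it to $\mu$ by means of the quasi-Hamiltonian structure of \cite{AMM98}, and we prove Theorems \ref{B} and \ref{C}. The obstruction behind the lower bounds is the class of the largest unstable strata of M. Atiyah and R. Bott \cite{AB83}. Its vanishing on representation varieties is a relation of the kind introduced by D. Mumford. What we show is that it does not vanish on the loop space of $K$.

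The third part is devoted to $\SU(n)$, where the local estimate misses the optimal range by two dimensions. We recover them by moving reducible representations towards the trivial one. Here we use transversality to the Atiyah--Bott strata, in the way of G. Daskalopoulos and K. Uhlenbeck \cite{DU95} and D. Ramras \cite{Ram11}.

\part{Lifting along moment maps}

\section{Preliminaries}

\subsection{Conventions and notations}

A compactum is a compact metrizable space, and all maps are continuous. A $k$-connected space, $k\geq 0$, is non-empty. A map is $d$-connected if its homotopy fibers are $(d-1)$-connected.

We write $Z$ for the center of $K$, and $\kk$ and $\g$ for the Lie algebras of $K$ and $G$. Lie algebras of compact groups carry an invariant inner product. An element $\xi$ of such an algebra acts on a unitary representation $V$ with eigenvalues $i\lambda$, $\lambda\in\R$. We call the numbers $\lambda$ its weights. We write $v_\lambda$ for the corresponding components of $v\in V$, and $V^{\xi>0}$, $V^{\xi\leq\varepsilon}$ for the corresponding sums of eigenspaces. Dimensions of complex vector spaces and varieties are complex dimensions. For instance,
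\[N=\min\{\dim\g^{\xi>0}:0\neq\xi\in\kk\}.\]

\subsection{The selection theorem of E. Michael}

Let $p:E\to B$ be a map of metric spaces with $E$ completely metrizable. Put $E_b=p^{-1}(b)$. A lift of $f:X\to B$ is a map $s:X\to E$ with $p\circ s=f$.

\begin{Def}
Let $d\geq 1$. We say that $p$ is $d$-regular at $e\in E$ if every neighborhood $U$ of $e$ contains a neighborhood $U'$ of $e$ with the following property. For all $b$ close enough to $p(e)$, the set $U'\cap E_b$ is non-empty and every map $S^j\to U'\cap E_b$, $0\leq j<d$, is null-homotopic in $U\cap E_b$. We say that $p$ is $d$-regular if it is so at every point.
\end{Def}

For such a map, the assignment $b\mapsto E_b$ is lower semicontinuous and its non-empty values form an equi-$LC^{d-1}$ family of closed sets. Hence Michael's theorem takes the following form.

\begin{thm}[{\cite[Theorem 1.2]{Mic56}}]\label{thm:michael}
Let $p$ be $d$-regular, $X$ be metrizable, and $X_0\subset X$ be closed with $\dim(X\setminus X_0)\leq d$. Let $f:X\to B$. Then every lift of $f|_{X_0}$ extends to a lift over a neighborhood of $X_0$. If $E_{f(x)}$ is $(d-1)$-connected for all $x\notin X_0$, it extends to a lift over $X$.
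\end{thm}

In \cite{Mic56} the last hypothesis is imposed at all points. To get the version above, extend first to a closed neighborhood of $X_0$ and then apply the original statement on $X\setminus X_0$. We will also need a uniform version.

\begin{cor}\label{cor:shift}
Let $p$ be $d$-regular, $C\subset E$ be compact, and $\varepsilon>0$. There is $\delta>0$ with the following property. Let $X$ be a compactum of dimension at most $d$, $s:X\to C$ be a map, and $f:X\to B$ be $\delta$-close to $p\circ s$. Let $X_0\subset X$ be closed, possibly empty. Then every lift of $f|_{X_0}$ that is $\delta$-close to $s|_{X_0}$ extends to a lift of $f$ that is $\varepsilon$-close to $s$.
\end{cor}
\begin{proof}
Suppose that for each $k\geq1$ there is a counterexample $(X_k,X_{k,0},s_k,f_k)$ with $\delta=1/k$. Let $X^+$ be the one-point compactification of $\bigsqcup_kX_k$. The union of $\{\infty\}\times C$ and the graphs of the $s_k$ is a compactum $\hat X\subset X^+\times C$. The maps $f_k$ and $p|_C$ define a continuous map $\hat X\to B$. The given lifts over the $X_{k,0}$ and the identity of $C$ define a continuous lift over a closed subset, whose complement has dimension at most $d$. By Theorem \ref{thm:michael}, this lift extends to a neighborhood. For large $k$, the neighborhood contains the graph of $s_k$ and the extension is $\varepsilon$-close to $s_k$ on it. This is a contradiction.
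\end{proof}

\section{Quadratic moment maps}

Let $H$ be a compact connected Lie group with Lie algebra $\h$, and $V$ be a unitary representation of $H$. Its moment map $\Phi:V\to\h$ is given by
\[\langle\Phi(v),\xi\rangle=\frac12\sum_\lambda\lambda|v_\lambda|^2.\]

\begin{Def}
We say that $V$ has property $(L_d)$ if the origin has a basis of compact semialgebraic neighborhoods $D$ such that $D\cap\Phi^{-1}(A)$ is $(d-1)$-connected for all $A\in\h$ small enough in terms of $D$.
\end{Def}

This property holds for all $d$ if $\h=0$. If it holds for representations $V_1$ of $H_1$ and $V_2$ of $H_2$, it holds for the representation $V_1\oplus V_2$ of $H_1\times H_2$.

\begin{thm}\label{thm:linear}
Let $m\geq0$ be an integer such that $\dim V^{\xi>0}-\dim\h_\C^{\xi>0}\geq m$ for all non-zero $\xi\in\h$.
\begin{enumerate}
\item If $m\geq1$, then $V$ has property $(L_{2m-1})$.
\item If $\h$ is simple, then $V$ has property $(L_{2m+1})$.
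\end{enumerate}
\end{thm}

The proof uses the following known facts. Let $M$ be a compact connected K\"ahler manifold on which $H$ acts by holomorphic isometries, with moment map $\Psi:M\to\h$. Let $\varphi^\xi_t$ be the gradient flow of $\langle\Psi,\xi\rangle$. It is the action of a one-parameter subgroup of $H_\C$. The semistable locus $M^{ss}$ is open and $H$-invariant, and it deformation retracts onto $\Psi^{-1}(0)$. For each $x\notin M^{ss}$ there is a unit vector $\xi\in\h$ with
\begin{equation}\label{eq:HM}
\lim_{t\to\infty}\langle\Psi(\varphi^\xi_tx),\xi\rangle<0.
\end{equation}
See \cite[Sections 4 and 6]{Kir84} or \cite{GRS21} for this criterion, and \cite{Ler05} for the retraction, which is due to J. Duistermaat.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Assume $\h\neq0$ and let $D\subset V$ be the closed ball of radius $r$. As $D\cap\Phi^{-1}(0)$ is a cone, we may assume $A\neq0$. To keep track of the ball, we use the symplectic cut construction \cite{Ler95}. The set $D\cap\Phi^{-1}(A)$ is a retract of
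\[\Lambda=\{(v,w)\in V\oplus\C:|v|^2+|w|^2=r^2,\ \Phi(v)=A\},\]
so it is enough to estimate the connectivity of $\Lambda$.

Let $\cO\subset\h$ be the adjoint orbit of $o=-A$, with the K\"ahler structure whose moment map is the inclusion. Let $M=\PP(V\oplus\C)\times\cO$, with the first factor scaled so that
\[\Psi([v:w],o')=\frac{r^2\Phi(v)}{|v|^2+|w|^2}+o'.\]
The sets $\Psi^{-1}(0)$ and $M^{ss}$ are $H$-invariant, so they are fiber bundles over $\cO$. Hence the inclusion between their fibers over $o$ is a weak equivalence. The first fiber is $\Lambda/\mathrm U(1)$. Therefore $\Lambda$ is weakly equivalent to the open set
\[W=\{(v,w)\in (V\oplus\C)\setminus\{0\}:([v:w],o)\in M^{ss}\}.\]
We will show that, for small $A$, the complement of $W$ lies in an algebraic subset of codimension at least $m$, and at least $m+1$ if $\h$ is simple. By general position, $W$ is then $(2m-2)$-connected, respectively $2m$-connected, which proves the theorem.

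Let $(v,w)\neq0$ lie outside $W$ and choose $\xi$ as in \eqref{eq:HM}. The flow multiplies $v_\lambda$ by $e^{t\lambda}$. So the limit is $r^2\lambda_{\max}/2+\beta$, where $\lambda_{\max}$ is the largest weight occurring in $(v,w)$ and $\beta=\lim\langle\varphi_t^\xi o,\xi\rangle\geq-|A|$. If $w\neq 0$, then $\lambda_{\max}\geq0$. With $\varepsilon=2|A|/r^2$, we obtain
\begin{equation}\label{eq:unstable}
v\in V^{\xi\leq\varepsilon},\qquad\text{and either }w=0\text{ or }\beta<0.
\end{equation}

Fix a closed Weyl chamber $\ft_+\subset\h$ and a number $\eta>0$. Write $\xi=\Ad(h)\xi_0$ with $h\in H$ and $\xi_0\in\ft_+$. If $\varepsilon$ is small in terms of $\eta$, there is a unit vector $\xi_1\in\ft_+$ with
\[|\xi_1-\xi_0|<\eta\quad\text{and}\quad V^{\xi_0\leq\varepsilon}\subset V^{\xi_1\leq0}.\]
Indeed, given a convergent sequence of counterexamples $\xi_0$ with $\varepsilon\to0$, its limit would eventually serve as $\xi_1$. Let $P\subset H_\C$ be the parabolic subgroup with Lie algebra $\h_\C^{\xi_1\leq0}$. It preserves $V^{\xi_1\leq0}$, and $v$ is in the image of the proper map
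\begin{equation}\label{eq:collapse}
H_\C\times_PV^{\xi_1\leq0}\to V.
\end{equation}
This image has codimension at least $\dim V^{\xi_1>0}-\dim\h_\C^{\xi_1>0}\geq m$. Only finitely many pairs $(P,V^{\xi_1\leq0})$ occur. This proves the first item.

Assume now that $\h$ is simple. The case $w=0$ of \eqref{eq:unstable} has codimension at least $m+1$, so suppose that $\beta<0$. A non-zero adjoint orbit spans $\h$ and has barycenter zero. By compactness, we can choose $\eta>0$ depending only on $\h$ such that
\[\max_{o'\in\cO}\langle o',\xi'\rangle\geq\eta|A|\]
for all unit vectors $\xi'$. Let $B^-$ be the Borel subgroup of $H_\C$ given by the negative roots. The point $h^{-1}o$ is in the $B^-$-orbit of a torus-fixed point $o_1\in\cO$, and
\[\lim_{t\to\infty}\langle\varphi_t^{\xi'}(h^{-1}o),\xi'\rangle=\langle o_1,\xi'\rangle\]
for all $\xi'\in\ft_+$. For $\xi'=\xi_0$ this limit is $\beta<0$. Hence, for $\xi'=\xi_1$, it is less than $\eta|A|$. On the other hand, the points of the open $P$-orbit in $\cO$ flow to the maximum of $\langle\,\cdot\,,\xi_1\rangle$. So $h^{-1}o$ is not in this orbit. This condition confines $hP$ to a proper closed subvariety of $H_\C/P$, which depends only on $P$ and $A$. The restriction of \eqref{eq:collapse} to this subvariety has image of codimension at least $m+1$.
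\end{proof}

\part{The commutator map}

\section{Strategy}

Fix $g\geq1$, a compact Riemann surface $\Sigma$ of genus $g$, and a point $p\in\Sigma$. Put $a=(g-1)N$ and
\[\mu:K^{2g}\to K,\qquad\mu(x_1,y_1,\ldots,x_g,y_g)=[x_1,y_1]\cdots[x_g,y_g].\]
We view a point $\rho\in K^{2g}$ as a representation of $\pi_1(\Sigma\setminus p)$, with monodromy $\mu(\rho)$ around $p$. We call it irreducible if its stabilizer under conjugation is finite. The trivial representation is denoted by $\one$. The fibers $R_c=\mu^{-1}(c)$ are non-empty by \cite{Got49} and connected by \cite[Theorem 7.2]{AMM98}. Being real algebraic sets, they are path connected.

We compare $R_c$ with the homotopy fiber
\[F_c=\{(\rho,\gamma):\rho\in K^{2g},\ \gamma\text{ a path in $K$ from $\mu(\rho)$ to $c$}\}.\]
It contains $R_c$ as the set of pairs with $\gamma$ constant. It also contains the space $\Omega_c$ of paths from $1$ to $c$, as the set of pairs with $\rho=\one$. The projection $F_c\to K^{2g}$ is a fibration with fiber $\Omega_c\simeq\Omega K$.

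For the upper bounds, we show that $\mu$ is locally modeled on a quadratic moment map, and deduce its regularity from Theorem \ref{thm:linear}. Lifts are then built step by step along a null-homotopy. For the lower bounds, we regard a family of paths $Y\to\Omega_c$ as a map from the cone on $Y$ to $K$. A lift of this map would deform the family into $R_c$ inside $F_c$. We rule this out with a cohomology class of $F_c$ that vanishes on $R_c$ but not on $\Omega_c$.

\section{Local models}

\begin{thm}\label{thm:regular}
The map $\mu$ has the following properties.
\begin{enumerate}
\item It is $(2a+1)$-regular at $\one$, at the irreducible points, and at all $\rho$ with $\mu(\rho)\notin Z$.
\item If $g\geq2$, it is $(2a-1)$-regular.
\item If $g\geq2$ and $K=\SU(n)$, it is $(2a+1)$-regular at all $\rho$ with $\mu(\rho)\neq1$.
\item If $g=1$, then for each $c\in Z$ it is $1$-regular at some point $\rho_c\in R_c$.
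\end{enumerate}
\end{thm}

We prove this after three lemmas. Fix $\rho\in K^{2g}$ and put $c=\mu(\rho)$. Let $K_c$ be the centralizer of $c$ and $H\subset K_c$ be the identity component of the stabilizer of $\rho$. Let $\q$ be the orthogonal complement of $\h$ in $\kk_c$.

Through $\rho$, we view $\g$ as a unitary local system on $\Sigma\setminus p$. For a unitary local system $L$, let $\cE(L)$ be its Deligne extension to $\Sigma$, the one whose residue at $p$ has eigenvalues in $[0,1)$. Its degree is minus the sum of these eigenvalues.

\begin{lem}\label{lem:normal-form}
There are a unitary representation $V$ of $H$ and coordinates $(u,y,\nu,v)\in\kk_c^\perp\times\q\times\q\times V$ on $K^{2g}$, centered at $\rho$, in which
\[\mu=e^u\,c\exp\bigl(\Ad(e^y)(\nu+\Phi(v))\bigr)e^{-u}.\]
If $H=K$, the coordinates are $K$-equivariant. The representation $V$ is isomorphic to $H^1(\Sigma,\cE(\g))$ or to its dual.
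\end{lem}
\begin{proof}
By \cite[Section 9]{AMM98}, $K^{2g}$ is a quasi-Hamiltonian $K$-space with moment map $\mu$. Let $M$ be the preimage of a small invariant neighborhood of $c$ in $K_c$. By the cross-section theorem \cite[Section 7]{AMM98}, $M$ is a quasi-Hamiltonian $K_c$-space and $K\times_{K_c}M$ is open in $K^{2g}$. After its two-form is corrected by a term that vanishes at $\rho$, the space $M$ becomes a Hamiltonian $K_c$-manifold with moment map $\log(c^{-1}\mu)$, see \cite[Section 3]{AMM98}. The Marle--Guillemin--Sternberg normal form, stated in \cite[Theorem 2.1]{Ler05}, now gives the coordinates. Here $V$ is the symplectic slice $\ker d\mu_\rho/T_\rho(K_c\cdot\rho)$, with an invariant compatible complex structure.

Tangent vectors at $\rho$ are $\kk$-valued cocycles on $\pi_1(\Sigma\setminus p)$, and $\ker d\mu_\rho$ consists of those that vanish on the loop around $p$. So $V$ is the parabolic cohomology $H^1(\Sigma,j_*\kk)$, where $j:\Sigma\setminus p\to\Sigma$ is the inclusion. Its symplectic form is the cup product, up to sign \cite{GHJW97}. The Hodge decomposition for unitary local systems \cite{Zuc79} provides an invariant compatible complex structure, and its $(0,1)$-part is $H^1(\Sigma,\cE(\g))$.
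\end{proof}

\begin{lem}\label{lem:weights}
For all non-zero $\xi\in\h$,
\[\dim V^{\xi>0}-\dim\h_\C^{\xi>0}\geq(g-1)\dim\g^{\xi>0},\]
and the inequality is strict if $c\notin Z$. If $g=1$ and $c\in Z$, then $V\simeq\h_\C$.
\end{lem}
\begin{proof}
Replacing $\xi$ by $-\xi$ changes neither $\dim\h_\C^{\xi>0}$ nor $\dim\g^{\xi>0}$, and $\h_\C$ is self-dual. So we may assume $V=H^1(\Sigma,\cE(\g))$. As $\rho$ fixes $\xi$, the subspace $L=\g^{\xi>0}$ is a local system, and $V^{\xi>0}=H^1(\Sigma,\cE(L))$. The elements of $\h_\C^{\xi>0}$ are flat sections of $L$, hence sections of $\cE(L)$. By Riemann--Roch,
\[\dim V^{\xi>0}-\dim\h_\C^{\xi>0}\geq-\chi(\cE(L))=(g-1)\dim L-\deg\cE(L).\]
We have $\deg\cE(L)\leq0$, with equality only if $c$ acts trivially on $L$. In that case $c$ also acts trivially on the conjugate subspace $\g^{\xi<0}$. These two subspaces generate the simple algebra $\g$, so $c\in Z$.

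If $g=1$ and $c\in Z$, the local system $\g$ is a sum of characters of $\pi_1(\Sigma)=\mathbb Z^2$. The non-trivial ones have no cohomology, and the trivial ones add up to $\h_\C$.
\end{proof}

\begin{lem}\label{lem:transfer}
If $V$ has property $(L_d)$, then $\mu$ is $d$-regular at $\rho$.
\end{lem}
\begin{proof}
Take a small closed ball $D'\subset\q$ and a small $D\subset V$ as in $(L_d)$. Let $U$ be the neighborhood of $\rho$ where $y\in D'$, $v\in D$, and $u$ and $\nu$ lie in small balls. Every $c'$ near $c$ is uniquely of the form $e^uce^Ae^{-u}$ with $(u,A)\in\kk_c^\perp\times\kk_c$ small. For $c'$ close enough to $c$, Lemma \ref{lem:normal-form} gives
\[U\cap R_{c'}\simeq\{(y,v)\in D'\times D:\Phi(v)=\pr_\h\Ad(e^{-y})A\}.\]
This is a compact semianalytic set, hence a polyhedron. Its projection to $D'$ is surjective, and the fibers are $(d-1)$-connected compact polyhedra. By S. Smale's Vietoris theorem \cite{Sma57}, such a map induces isomorphisms on $\pi_j$ for $j<d$. So $U\cap R_{c'}$ is $(d-1)$-connected.
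\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Lemma \ref{lem:weights}, Theorem \ref{thm:linear} applies to $V$ with $m=a$, and with $m=a+1$ if $c\notin Z$. At an irreducible point $\h=0$, and at $\one$ the algebra $\h=\kk$ is simple. So the first two items follow from Lemma \ref{lem:transfer}.

For the third item, we may assume that $c\in Z\setminus\{1\}$. Let $0\neq\xi\in\h$. If $\dim\g^{\xi>0}=n-1$, then $\xi$ has a one-dimensional eigenspace in $\C^n$. This line is $\rho$-invariant, so the product of commutators $c$ acts trivially on it, which is impossible. Hence $\dim\g^{\xi>0}\geq n$, and we can take $m=a+1\leq(g-1)n$.

For the last item, choose $\rho_c=(x,y)\in R_c$ with $\dim\h$ maximal. Suppose that $\xi\neq0$ is central in $\h$. The operators $\Ad(x)$, $\Ad(y)$ and $\ad\xi$ commute, so they have a common eigenvector $e\in\g^{\xi>0}$. Choose $s,t\in\R$ such that $xe^{s\xi}$ and $ye^{t\xi}$ fix $e$. This pair still has commutator $c$, and it fixes both $\h_\C$ and $e\notin\h_\C$. This contradicts maximality. So $\h$ is a possibly empty sum of simple algebras $\h_i$, and $V$ is the sum of their complexifications. Each summand has property $(L_1)$ by Theorem \ref{thm:linear}(2) with $m=0$. Hence so does $V$.
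\end{proof}

\section{Upper bounds}

\begin{thm}\label{thm:upper}
Let $X$ be a compactum of dimension at most $d$ and $\cK\to X$ be a locally trivial bundle of groups with fiber $K$. In the identity component of the group of sections of $\cK$, every element is a product of $\lfloor d/2N\rfloor+2$ commutators.
\end{thm}
\begin{proof}
Put $g=\lfloor d/2N\rfloor+2$, so that $d\leq2a-1$. The product of commutators maps the $2g$-fold fiber product of $\cK$ over $X$ to $\cK$. Locally on $X$ it is $\mathrm{id}\times\mu$, so it is $(2a-1)$-regular by Theorem \ref{thm:regular}(2). Its source is compact. Take a path of sections $f_t$ with $f_0=1$, and lift $f_0$ to $\one$. By Corollary \ref{cor:shift}, we can lift $f_{1/k},f_{2/k},\ldots,f_1$ in turn for large $k$, with each lift as close as we wish to the previous one. The lifts are sections, and close sections are homotopic through sections. So the last lift has its entries in the identity component.
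\end{proof}

\begin{thm}\label{thm:goto}
Let $X$ be a compactum of dimension at most one. Then every map $X\to K$ is a commutator of two null-homotopic maps.
\end{thm}
\begin{proof}
Take $g=1$ and $E=\mu^{-1}(K\setminus Z)\cup\{\rho_c:c\in Z\}$. It is a $G_\delta$ subset of $K^2$, hence completely metrizable. By items (1) and (4) of Theorem \ref{thm:regular}, the map $\mu:E\to K$ is $1$-regular. Its fibers are non-empty and path connected. Theorem \ref{thm:michael} with $X_0=\emptyset$ gives a lift. Finally, every map from $X$ to a simply connected manifold is null-homotopic, because up to homotopy it factors through a graph.
\end{proof}

\section{Unstable bundles}\label{sec:unstable}

Let $c\in Z$, $\bar K=K/Z$ and $\bar G=G/Z$. A point $(\rho,\gamma)\in F_c$ defines a $\bar K$-bundle on $\Sigma$ as follows. Take the flat bundle with holonomy $\rho$ outside a disc around $p$. The image of $\gamma$ in $\bar K$ ends at the identity, so it trivializes this bundle along the boundary circle, and we glue in the trivial bundle on the disc. This gives a continuous family over $F_c$ of bundles of one topological type, which we call type $c$. Over $R_c$ it is a family of flat bundles. Over $\Omega_c$ it is the family obtained by clutching trivial bundles with loops in $\bar K$.

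We recall some facts from \cite[Sections 7, 8 and 10]{AB83}. The space $\cC$ of connections on a bundle of type $c$ is also the space of holomorphic structures on the associated $\bar G$-bundle. Flat connections are semistable. The unstable locus is a closed analytic subset, and it is stratified by Harder--Narasimhan type into countably many gauge-invariant complex submanifolds. If the canonical reduction of a bundle has structure group $P$, its stratum has codimension
\begin{equation}\label{eq:codim}
(g-1)\dim G/P+k,
\end{equation}
where $k\geq1$ is the degree of the vector bundle associated with the nilradical of $P$.

Let $m=m(g,c)$ be the least codimension of an unstable stratum. By \eqref{eq:codim}, $m\geq a+1$.

\begin{thm}\label{thm:lower}
For each of the following spaces $X$, there is a null-homotopic map $X\to K$ that is not a product of $g$ commutators of continuous maps:
\begin{enumerate}
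\item some finite polyhedron of dimension $2m+1$,
\item every compactum that contains a ball of dimension $2m+2$, and
\item if $g\geq2$, some finite polyhedron of dimension $2m$.
\end{enumerate}
\end{thm}

The strata of codimension $m$ define a cycle class of degree $2m$ in the rational gauge-equivariant cohomology of $\cC$. Since $\cC$ is contractible, this is a characteristic class of continuous families of bundles of type $c$. Let $\sigma\in H^{2m}(F_c,\Q)$ be its value on the family above. The cycle class vanishes on the semistable locus, so
\begin{equation}\label{eq:vanishing}
\sigma|_{R_c}=0.
\end{equation}

\begin{lem}\label{lem:nonvanishing}
There are a product of spheres $Y$ of dimension $2m$ and a map $u:Y\to\Omega_c$ such that $\langle\sigma,u_*[Y]\rangle\neq0$.
\end{lem}
\begin{proof}
The rational homology of $\Omega K$ is generated by spherical classes under the Pontryagin product \cite{MM65}. So $H_{2m}(\Omega_c,\Q)$ is spanned by images of products of spheres, and it is enough to show that $\sigma|_{\Omega_c}\neq0$.

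Choose a holomorphic $\bar G$-bundle $E_0$ at which the unstable locus is smooth of codimension $m$. It is algebraically trivial on $\Sigma\setminus p$ by \cite{DS95}. So it is given by a transition function $\gamma_0\in\bar G(\C((z)))$, where $z$ is a coordinate at $p$. Varying $\gamma_0$ gives a surjection $\g[z,z^{-1}]\to H^1(\Sigma,\ad E_0)$. The source is spanned by the elements $z^le$ with $e\in\g$ nilpotent. Choose $m$ such elements $e_1,\ldots,e_m$ that give a basis of the normal space to the unstable locus. Then
\[(t_1,\ldots,t_m)\mapsto\exp(t_1e_1)\cdots\exp(t_me_m)\gamma_0\]
defines a morphism from $\C^m$ to the affine Grassmannian of $\bar G$. It lands in a projective subvariety, so it extends to some smooth projective compactification $Y_0$ of $\C^m$. We get a holomorphic family of bundles over $Y_0$, trivialized on $(\Sigma\setminus p)\times Y_0$, that meets the unstable locus transversally at $0$. The affine Grassmannian is the space of polynomial based loops in $\bar K$, see \cite[Chapter 8]{PS86}. So, topologically, the family is induced by a map $u_0:Y_0\to\Omega_c$.

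The family might fail to be transverse elsewhere, so we perturb it. Let $\Delta\subset\Sigma\setminus p$ be a disc. By Serre duality, the $\g$-valued $(0,1)$-forms supported in $\Delta$ surject onto $H^1(\Sigma,\ad E)$ for each member $E$ of the family. By compactness of $Y_0$, a finite-dimensional space $W$ of such forms does so for all members. Adding $\beta\in W$ to the $\bar\partial$-operators gives a holomorphic family over $Y_0\times W$. Its Kodaira--Spencer map is surjective near $Y_0\times\{0\}$, so there it is transverse to all strata.

By Sard's theorem, for almost all small $\beta$ the family over $Y_0\times\{\beta\}$ is also transverse to all strata. It then meets the unstable locus in finitely many points, all in strata of codimension $m$. There is at least one such point, close to $0$, and each one counts positively because the family is holomorphic. Their number is $\langle\sigma,u_{0*}[Y_0]\rangle$, which is therefore non-zero.
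\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $Y$ and $u$ as in Lemma \ref{lem:nonvanishing}. Let $CY$ be the cone $Y\times[0,1]/Y\times\{0\}$, and define $f:CY\to K$ by $f(y,t)=u(y)(t)$. This map is null-homotopic. Suppose that $f=\mu\circ s$. The restriction $s_1$ of $s$ to $Y\times\{1\}$ takes values in $R_c$, and $s$ sends the vertex to some $\rho_0\in R_1$. The formula
\[(y,t)\mapsto\bigl(s(y,t),\,u(y)|_{[t,1]}\bigr),\]
with the path linearly reparametrized, is a homotopy in $F_c$ from $y\mapsto(\rho_0,u(y))$ to $s_1$. Joining $\rho_0$ to $\one$ in $R_1$, we see that $u$ is homotopic to $s_1$. This contradicts \eqref{eq:vanishing} and proves the first item.

A product of spheres embeds as a hypersurface in Euclidean space. Indeed, a closed hypersurface $M\subset\R^{l+1}$ has trivial normal bundle in $\R^{l+j+1}$, where the boundary of a tubular neighborhood is $M\times S^j$. Hence $CY$ embeds in $\R^{2m+2}$. Being a contractible polyhedron, it is a retract of every compactum that contains it. Composing $f$ with a retraction proves the second item.

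For the third item, triangulate $Y$ and let $Y'$ be its $(2m-1)$-skeleton. Let $X\subset CY$ be the union of $Y\times\{1\}$ and the cone on $Y'$. Suppose that $f|_X=\mu\circ s$. As before, $s_1:Y\to R_c$ and $u$ are homotopic in $F_c$ after restriction to $Y'$. Hence $s_{1*}[Y]-u_*[Y]$ is in the image of the Hurewicz map on $\pi_{2m}(F_c)$. There is an exact sequence
\[\pi_{2m+1}(K)\to\pi_{2m}(F_c)\to\pi_{2m}(K^{2g}).\]
Let $h$ be the Coxeter number of $K$. The groups $\pi_j(K)$ are finite for $j\geq2h$. Since $g\geq2$, we have $m\geq N+1$, and $N+1\geq h$ by Table \ref{table}. So $\pi_{2m}(F_c)$ is finite, and $\langle\sigma,u_*[Y]\rangle=\langle\sigma,s_{1*}[Y]\rangle=0$. This is again a contradiction.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$K$ & $\SU(n)$ & $\Sp(n)$, $n\geq2$ & $\Spin(n)$, $n\geq7$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$N$ & $n-1$ & $2n-1$ & $n-2$ & $5$ & $15$ & $16$ & $27$ & $57$\\
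$h$ & $n$ & $2n$ & $2\lfloor (n-1)/2\rfloor$ & $6$ & $12$ & $12$ & $18$ & $30$\\
$k$ & $1$ & $n$ & $n-2$ & $3$ & $8$ & $12$ & $18$ & $29$
\end{tabular}
\medskip
\caption{The number $N$, the Coxeter number $h$, and a degree $k$ that occurs in \eqref{eq:codim} with $\dim G/P=N$.}
\label{table}
\end{table}

Let us explain the last row of the table. Since $g\geq1$, a Levi subgroup has semistable bundles of every topological type, so the strata below are non-empty.
\begin{itemize}
\item[-] For $\SU(n)$, take vector bundles of degree one with a subbundle of rank $n-1$ and degree one. Their type is a generator $\zeta$ of $Z$, and $k=1$.
\item[-] For $\Sp(n)$, take $c=-1$. The bundles have a symplectic form with values in a line bundle of degree one. A line subbundle of degree one gives $k=n$.
\item[-] In the other cases, take $c=1$. The least positive degree for a maximal parabolic subgroup $P$ is the Fano index of $G/P$. We use the quadric for $\Spin(n)$, the minuscule varieties for $E_6$ and $E_7$, and the adjoint varieties for $G_2$, $F_4$ and $E_8$.
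\end{itemize}
In particular, for $\SU(n)$,
\begin{equation}\label{eq:mzeta}
m(g,\zeta)=(g-1)(n-1)+1.
\end{equation}

\begin{cor}\label{cor:lower}
For every $K$ and $d\geq0$, we have $\cw_d(K)\geq\lfloor d/2N\rfloor+1$.
\end{cor}
\begin{proof}
Put $g=\lfloor d/2N\rfloor$, which we may assume positive. We have $k\leq N$ in Table \ref{table}, so $2m(g,c)\leq2gN\leq d$ for some $c$. If $g\geq2$, we conclude by Theorem \ref{thm:lower}(3).

Let $g=1$. Except for $\SU(2)$ and $\Spin(n)$, the table gives $m(1,c)\leq N-1$. The same holds for $\Spin(n)$, because the Grassmannian of isotropic planes has index $n-3$. So Theorem \ref{thm:lower}(1) applies. The case of $\SU(2)$ follows from Lemma \ref{lem:dimension-two} below.
\end{proof}

\part{Unitary groups}

\section{Statement}

In this part $K=\SU(n)$ with $n\geq2$, so that $a=(g-1)(n-1)$.

\begin{thm}\label{thm:unitary}
Let $g\geq1$. Then $\cw_d(\SU(n))\leq g$ if and only if $d\leq2a+1$. Moreover, $\cw(X,\SU(n))>g$ for every compactum $X$ that contains a ball of dimension $2a+4$.
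\end{thm}

Theorem \ref{A} is obtained by solving these inequalities for $g$. By \eqref{eq:mzeta}, Theorem \ref{thm:lower} gives the last assertion, as well as the ``only if'' direction for $g\geq2$. The ``if'' direction for $g=1$ is Theorem \ref{thm:goto}. We prove the ``only if'' direction for $g=1$ in the next section, and the ``if'' direction for $g\geq2$ in the last two.

\section{Dimension two}

\begin{lem}\label{lem:dimension-two}
There are a two-dimensional compactum $X$ and a null-homotopic map $X\to\SU(n)$ that is not a commutator of continuous maps.
\end{lem}
\begin{proof}
For $\ell\in\PP(\C^n)$, let $\pi_\ell$ be the orthogonal projection onto $\ell$ and put $A_\ell=i(1-n\pi_\ell)\in\kk$. These matrices span $\kk$. Choose finitely many projective lines in $\PP(\C^n)$ whose points still give a spanning set, and let $Y$ be their disjoint union. Let $X$ be the one-point compactification of $Y\times\{1,2,\ldots\}$. Define $f(\ell,j)=\exp(A_\ell/j)$ and $f(\infty)=1$. This map has a continuous logarithm, so it is null-homotopic.

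Suppose that $f=\mu\circ s$ with $g=1$. Apply Lemma \ref{lem:normal-form} at $\rho=s(\infty)\in R_1$. For large $j$, the coordinates of $s(\ell,j)$ satisfy
\[A_\ell/j=\Ad(e^y)(\nu+\Phi(v)).\]
Let $\xi$ be central in $\h$. It acts trivially on $V\simeq\h_\C$, so it is orthogonal to $\nu+\Phi(v)$. Thus $\langle\Ad(e^{-y})A_\ell,\xi\rangle=0$. Letting $j\to\infty$, we get $\langle A_\ell,\xi\rangle=0$ for all $\ell\in Y$, and so $\xi=0$. But $\h$ is the centralizer of two commuting unitary matrices, and such a centralizer has trivial center only if it is all of $\kk$.

Hence $\q=0$ and $V=\mathfrak{sl}_n(\C)$, where $\Phi(v)$ is a fixed non-zero real multiple of $i[v,v^*]$. Fix a large $j$. After rescaling $v$ and possibly replacing it by $v^*$, we get a continuous function $v$ on $Y$ with
\[[v,v^*]=1-n\pi_\ell.\]
Let $W$ be the smallest $v$-invariant subspace containing $\ell$, and $\pi_W$ be the orthogonal projection onto it. Then
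\[\dim W-n=\tr(\pi_W[v,v^*])=\|\pi_Wv(1-\pi_W)\|_2^2\geq0.\]
So $W=\C^n$. Therefore $e^{\otimes n}\mapsto e\wedge ve\wedge\dots\wedge v^{n-1}e$, for $e\in\ell$, trivializes the $n$-th power of the tautological bundle on a projective line. This is impossible.
\end{proof}

\section{Connectivity of the fibers}

From now on $g\geq2$ and $d=2a+1$. For $c\in\{1,\zeta\}$, let $\cB_c$ be the quotient of the space $\cC$ of Section \ref{sec:unstable} by the group of $\SU(n)$-valued gauge transformations that are the identity at a base point. With the usual Sobolev completions, it is a Hilbert manifold. Let $\cB_c^s\subset\cB_c^{ss}$ be its stable and semistable loci, and $R_c^\irr\subset R_c$ be the irreducible locus. We use two standard results.
\begin{itemize}
\item[-] Holonomy identifies the flat locus of $\cB_c$ with $R_c$, and this identification extends to a weak equivalence $\cB_c\to F_c$. The extension records the holonomies along the generators of $\pi_1(\Sigma)$ and along a family of loops that sweeps out the two-cell of $\Sigma$. See \cite[Section 2]{AB83} and \cite[Section 3]{Ram11}.
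\item[-] The Yang--Mills flow defines a deformation retraction $\varpi:\cB_c^{ss}\to R_c$, and $\varpi(\cB_c^s)=R_c^\irr$. See \cite{Das92,Rad92}.
\end{itemize}

\begin{lem}\label{lem:connected}
For every $c\in\SU(n)\setminus\{1\}$, the inclusion $R_c\to F_c$ is $d$-connected.
\end{lem}
\begin{proof}
By \eqref{eq:mzeta}, the unstable strata in $\cB_\zeta$ have real codimension at least $d+1$. By transversality, $\cB_\zeta^{ss}\to\cB_\zeta$ is $d$-connected. This proves the lemma for $c=\zeta$.

In general, choose a path $c_t$ from $\zeta$ to $c$ that avoids $1$. Let $\iota_t:R_{c_t}\to F_\zeta$ send $\rho$ to $(\rho,\tau\mapsto c_{(1-\tau)t})$. Up to the homotopy equivalence $F_{c_t}\simeq F_\zeta$ given by the path, this is the inclusion of $R_{c_t}$ in $F_{c_t}$. It is enough to find $\delta>0$ such that $\iota_{t'}$ is $d$-connected whenever $\iota_t$ is and $|t-t'|<\delta$.

We use two uniform facts. First, $\mu$ is $d$-regular over $\SU(n)\setminus\{1\}$ by Theorem \ref{thm:regular}(3), so Corollary \ref{cor:shift} applies to the compact set $\bigcup_tR_{c_t}$. Second, the images of all $\iota_t$ lie in a compact subset of the Banach manifold $F_\zeta$. A map into this subset and any map close enough to it are joined by a small homotopy, constant where they agree.

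Let $j\leq d$ and $\phi:D^j\to F_\zeta$ be a map whose boundary values are $\iota_{t'}\circ b'$, for some $b':S^{j-1}\to R_{c_{t'}}$. By Corollary \ref{cor:shift}, there is $b:S^{j-1}\to R_{c_t}$ close to $b'$. Let $\kappa$ be a small homotopy from $\iota_{t'}\circ b'$ to $\iota_t\circ b$, and write $\phi\cup\kappa$ for the disc $\phi$ with $\kappa$ attached as a collar. Since $\iota_t$ is $d$-connected, $\phi\cup\kappa$ is homotopic relative to the boundary to $\iota_t\circ s$, for some $s:D^j\to R_{c_t}$ that extends $b$.

By Corollary \ref{cor:shift} again, $b'$ extends to a map $s':D^j\to R_{c_{t'}}$ close to $s$. The disc $(\iota_{t'}\circ s')\cup\kappa$ is close to $\iota_t\circ s$ with a constant collar attached, and it has the same boundary values. So it is homotopic to $\phi\cup\kappa$ relative to the boundary. Removing the collar, we see that $\phi$ is homotopic to $\iota_{t'}\circ s'$ relative to the boundary. The required closeness of $t$ and $t'$ does not depend on $t$ or $\phi$.
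\end{proof}

\section{The fiber over the identity}

At the reducible points of $R_1$, we only know that $\mu$ is $(d-2)$-regular. The exception is the trivial representation, where $\mu$ is $d$-regular. The next lemma allows us to discard all the others.

\begin{lem}\label{lem:slide}
Every map from a finite polyhedron $Y$ of dimension at most $2a$ to $F_1$ is homotopic to a map into $R_1^\irr\cup\{\one\}$.
\end{lem}
\begin{proof}
We may replace $F_1$ by $\cB_1$. The unstable strata have real codimension at least $2a+2$, so we may assume that the map takes values in $\cB_1^{ss}$.

Let $S=\cB_1^{ss}\setminus\cB_1^s$. It is the union of the closed sets $S_r$, $0<r<n$, of semistable bundles with a subbundle of rank $r$ and degree zero. Consider the stack of pairs formed by a bundle with trivialized determinant and such a subbundle. It is smooth and connected, and its dimension is $(g-1)r(n-r)$ less than that of the stack of bundles. So $S_r$ comes from an irreducible closed substack of the semistable locus, of codimension at least $(g-1)r(n-r)\geq a$. Note that every $S_r$ contains the trivial connection.

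Let $S^\circ$ be the set of points at which $S$ is smooth of complex codimension $a$. The rest of $S$ is a countable union of submanifolds of larger codimension. The complex gauge group is connected, so a connected smooth substack has connected preimage in $\cB_1$. Hence each connected component of $S^\circ$ is dense in some $S_r$. In particular, it has the trivial connection in its closure.

By transversality, we may assume that the map meets $S$ only at finitely many interior points of $2a$-simplices, and that it does so transversally along $S^\circ$. After a further homotopy, it sends small disjoint discs $\Delta_1,\ldots,\Delta_l$ around these points onto normal discs to $S^\circ$. It sends the rest of $Y$ into $\cB_1^s$.

Let $U\subset R_1$ be the neighborhood of $\one$ that corresponds to the intersection of $\Phi^{-1}(0)$ with a small open ball, in the equivariant coordinates of Lemma \ref{lem:normal-form}. It is a cone with vertex $\one$, and scaling by a positive number preserves irreducibility. The open set $\varpi^{-1}(U)$ contains the trivial connection, so it meets every component of $S^\circ$. We move each normal disc, through normal discs, along a path in $S^\circ$ until it lies in $\varpi^{-1}(U)$. The boundaries stay in $\cB_1^s$ during this motion. By the homotopy extension property, the motion extends to a homotopy on $Y$ that keeps the complement of the discs in $\cB_1^s$.

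We now compose with $\varpi$. The resulting map sends each $\Delta_i$ into $U$, and it sends $\partial\Delta_i$ and the complement of the discs into $R_1^\irr$. As $U$ is contractible, we can replace the map on $\Delta_i$ by the cone on its boundary values without changing the homotopy class. This cone lies in $R_1^\irr\cup\{\one\}$.
\end{proof}

\begin{cor}\label{cor:loops}
Let $X_0$ be a compactum of dimension at most $d$. Then every map $X_0\to\Omega_1$ is homotopic in $F_1$ to a map into $R_1^\irr\cup\{\one\}$.
\end{cor}
\begin{proof}
By R. Bott's theorem \cite{Bot56}, $\Omega_1=\Omega\SU(n)$ has the homotopy type of a CW complex with cells only in even dimensions, and finitely many in each. A map from $X_0$ to this complex is homotopic to a map into its $d$-skeleton. Since $d=2a+1$, this is the $2a$-skeleton, to which Lemma \ref{lem:slide} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
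It remains to treat $g\geq2$ and a null-homotopic map $f:X\to K=\SU(n)$ with $\dim X\leq d$. We must find a null-homotopic lift of $f$ along $\mu$. Let
\[E=\mu^{-1}(K\setminus\{1\})\cup R_1^\irr\cup\{\one\}.\]
It is the union of an open subset of $K^{2g}$ and a point, so it is completely metrizable. We claim that $\mu:E\to K$ is $d$-regular. Away from $\one$, this follows from items (1) and (3) of Theorem \ref{thm:regular}. At $\one$, item (1) gives the required property for the fibers over $c\neq1$. The fiber over $1$ has it because it is a cone near $\one$.

Choose paths $\gamma_x$ from $1$ to $f(x)$ that depend continuously on $x\in X$. Let $\widetilde E$ be the space of pairs $(x,\theta)$, where $x\in X$ and $\theta$ is a path in $F_{f(x)}$ from $(\one,\gamma_x)$ to a point of $E\cap R_{f(x)}$. Explicitly, $\theta$ consists of a path $\alpha$ in $K^{2g}$ from $\one$ to a point of $E\cap R_{f(x)}$, and a map $\Gamma:[0,1]^2\to K$ with
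\[\Gamma(0,\cdot)=\gamma_x,\qquad\Gamma(\cdot,0)=\mu\circ\alpha,\qquad\Gamma(1,\cdot)=\Gamma(\cdot,1)=f(x).\]
With the uniform topology, $\widetilde E$ is completely metrizable.

The projection $\widetilde E\to X$ is $d$-regular. To see this, fix $(x_0,\alpha_0,\Gamma_0)$ and write nearby $\alpha$ and $\Gamma$ as products of $\alpha_0$ and $\Gamma_0$ with exponentials of small functions. From each of these functions subtract a fixed continuous linear extension of its boundary values. What remains are functions that vanish on the boundary and are otherwise unconstrained. So, locally, the map $(x,\theta)\mapsto(x,\alpha(1))$ from $\widetilde E$ to $X\times_KE$ is the projection of a product with a ball in a Banach space. The map $X\times_KE\to X$ is $d$-regular because $E\to K$ is, and the claim follows.

Let $X_0=f^{-1}(1)$. Corollary \ref{cor:loops}, applied to $x\mapsto\gamma_x$, gives a section of $\widetilde E$ over $X_0$. For $x\notin X_0$, the fiber of $\widetilde E$ over $x$ is a homotopy fiber of $R_{f(x)}\to F_{f(x)}$. It is $(d-1)$-connected by Lemma \ref{lem:connected}. By Theorem \ref{thm:michael}, the section extends to a section $x\mapsto(x,\alpha_x,\Gamma_x)$ over $X$. Then $s(x)=\alpha_x(1)$ satisfies $\mu\circ s=f$, and the paths $\alpha_x$ form a null-homotopy of $s$.
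\end{proof}

\begin{thebibliography}{GHJW97}

\bibitem[AB83]{AB83} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[AMM98]{AMM98} A. Alekseev, A. Malkin, and E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495.

\bibitem[Bot56]{Bot56} R. Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France 84 (1956), 251--281.

\bibitem[Das92]{Das92} G. Daskalopoulos, \emph{The topology of the space of stable bundles on a compact Riemann surface}, J. Differential Geom. 36 (1992), 699--746.

\bibitem[DM16]{DM16} A. D'Andrea and A. Maffei, \emph{Commutators of small elements in compact semisimple groups and Lie algebras}, J. Lie Theory 26 (2016), 683--690.

\bibitem[DS95]{DS95} V. Drinfeld and C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. 2 (1995), 823--829.

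\bibitem[DU95]{DU95} G. Daskalopoulos and K. Uhlenbeck, \emph{An application of transversality to the topology of the moduli space of stable bundles}, Topology 34 (1995), 203--215.

\bibitem[GHJW97]{GHJW97} K. Guruprasad, J. Huebschmann, L. Jeffrey, and A. Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. 89 (1997), 377--412.

\bibitem[Got49]{Got49} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949), 270--272.

\bibitem[GRS21]{GRS21} V. Georgoulas, J. Robbin, and D. Salamon, \emph{The moment-weight inequality and the Hilbert--Mumford criterion}, Lecture Notes in Math. 2297, Springer, 2021.

\bibitem[HS84]{HS84} P. de la Harpe and G. Skandalis, \emph{Produits finis de commutateurs dans les $C^*$-alg\`ebres}, Ann. Inst. Fourier 34 (1984), no. 4, 169--202.

\bibitem[Kir84]{Kir84} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton Univ. Press, 1984.

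\bibitem[Ler95]{Ler95} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.

\bibitem[Ler05]{Ler05} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. 51 (2005), 117--127.

\bibitem[Mic56]{Mic56} E. Michael, \emph{Continuous selections. II}, Ann. of Math. 64 (1956), 562--580.

\bibitem[MM65]{MM65} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[NR14]{NR} P. W. Ng and L. Robert, \emph{The kernel of the determinant map on pure $C^*$-algebras}, arXiv:1408.4359.

\bibitem[Phi94]{Phi94} N. C. Phillips, \emph{How many exponentials?}, Amer. J. Math. 116 (1994), 1513--1543.

\bibitem[Phi96]{Phi96} N. C. Phillips, \emph{Factorization problems in the invertible group of a homogeneous $C^*$-algebra}, Pacific J. Math. 174 (1996), 215--246.

\bibitem[PS86]{PS86} A. Pressley and G. Segal, \emph{Loop groups}, Oxford Univ. Press, 1986.

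\bibitem[R{\aa}d92]{Rad92} J. R{\aa}de, \emph{On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. 431 (1992), 123--163.

\bibitem[Ram11]{Ram11} D. Ramras, \emph{The stable moduli space of flat connections over a surface}, Trans. Amer. Math. Soc. 363 (2011), 1061--1100.

\bibitem[Sma57]{Sma57} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem[Tho93]{Tho93} K. Thomsen, \emph{Finite sums and products of commutators in inductive limit $C^*$-algebras}, Ann. Inst. Fourier 43 (1993), 225--249.

\bibitem[Zuc79]{Zuc79} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979), 415--476.

\end{thebibliography}

\end{document}
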